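\documentclass[aps,prd,nofootinbib,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Pw}{\mathcal{P}}
\newcommand{\fnl}{f_{\rm NL}}

\begin{document}

\title{Fermi-bounce cosmology with a red power-spectrum,\\
small tensor modes and small non-Gaussianity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We follow cosmological perturbations through a torsion-driven fermionic bounce, with the metric fluctuations included. The matter is a spin-singlet pair of classical Dirac fields with an attractive four-fermion coupling $\xi$ and a weakly running mass. The linearized Einstein--Dirac system is regular at the bounce, and its growth is bounded uniformly in the wavenumber. On large scales the bounce converts the phase fluctuation $Q$ of the condensate into curvature, $\zeta=\pi Q/\sqrt{3|\xi|}$. Vacuum fluctuations of the sound mode then give a slightly red spectrum and a tensor-to-scalar ratio $r\simeq96c_s^5$, where $c_s\ll1$ is the sound speed during contraction. The bispectrum after the bounce depends on neither $c_s$ nor $\xi$. It has $\fnl=-35/32$ for equilateral triangles and a quadrupolar squeezed limit. The model is therefore free of the conflict between $r$ and $\fnl$ that affects the simplest matter bounces.
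\end{abstract}

\maketitle

\section{Introduction}

\noindent
A non-singular bounce can replace the initial singularity of standard cosmology, but it must also account for the primordial perturbations. These are adiabatic, almost Gaussian and slightly red, and no tensor component has been detected. Wands \cite{Wands} and Finelli and Brandenberger \cite{FB} showed that a dust-like contraction turns vacuum fluctuations into a scale-invariant spectrum. What an observer sees then depends on how this spectrum crosses the bounce.

Alexander, Bambi, Marcian\`o and Modesto \cite{ABMM} proposed that one Dirac field could supply both the contraction and, through the four-fermion interaction induced by torsion, the bounce. They argued that its mode functions give a scale-invariant spectrum for the coupling $\xi=-3/8$. They omitted the metric fluctuations, left the Mukhanov--Sasaki formulation open, and found too large a tensor-to-scalar ratio $r$. A second fermion was later added as a curvaton, in the same approximation \cite{ACM}. Earlier work on spinor cosmology had found a blue spectrum \cite{AP}, and the fluctuations of a torsion bounce were posed as an open problem in Ref.~\cite{MZK}. The most complete treatment we know is that of Farnsworth, Lehners and Qiu \cite{FLQ}. They included the metric, found that the background spin mixes scalar and tensor modes, and obtained solutions for special directions of the wavevector.

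Matter bounces also face a general obstacle. A small sound speed gives $r=24c_s$, but at the price of $\fnl\sim c_s^{-2}$ \cite{Li}. Amplifying the scalar modes during the bounce has been argued to produce large non-Gaussianity as well \cite{Quintin}. Akama, Hirano and Kobayashi \cite{AHK} evaded this conflict by tuning the functions of a Horndeski theory, assuming that the bounce leaves the statistics unchanged. Fluid models with a quantum-gravitational bounce give viable linear spectra \cite{CWE,VPPD}.

In this work we compute the scalar spectrum, the tensor spectrum and the bispectrum \emph{after} a Fermi bounce, from one action. We first show that the mode functions used in Refs.~\cite{ABMM,ACM} cannot be scale invariant. We then make two changes to the model. We pair two flavors with opposite spins, interacting through their vector current, and we let the mass run weakly with the density. The collective sound mode of this condensate gives
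\begin{equation}
\Pw_\zeta\simeq\frac{\kappa m^2}{576\,|\xi|\,c_s^5},\qquad
r\simeq96\,c_s^5,\qquad
\fnl^{\rm equil}=-\frac{35}{32},
\end{equation}
where $\kappa=8\pi G$ and $m$ is the fermion mass. The tilt is red, and $\xi$ may take any negative value.

Several tools are borrowed. Spin-singlet pairs were used for Einstein--Dirac solitons in Ref.~\cite{FSY}, and polar variables for spinors go back to Ref.~\cite{Tak}. The tilt produced by a varying sound speed was studied in Ref.~\cite{KP}. The shear carried by the growing mode of a contraction is discussed in Ref.~\cite{GV}, and we use the gradient expansion of Ref.~\cite{SB}.

The paper is organized as follows. Section II defines the theory and Section III solves for the bounce. Section IV derives the linear perturbations and the scalar spectrum. Section V obtains $r$ and the bispectrum and compares them with data. Section VI summarizes the results and their limitations.

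\section{The theory}

\noindent
In first-order gravity with a Holst term, torsion is an auxiliary field. Eliminating it leaves general relativity and current--current interactions. For general non-minimal couplings their coefficients are given in Eqs.~(8) and (9) of Ref.~\cite{FLQ}. The two axial couplings there can be chosen to cancel the axial--axial and axial--vector terms. The two vector couplings then give a vector--vector term of either sign.

We make this choice and couple two flavors $\psi_f$, $f=1,2$, in the same way. With signature $(+,-,-,-)$, the matter Lagrangian added to the Einstein--Hilbert action is
\begin{equation}\label{L}
\mathcal{L}=\sum_f\Big(\frac i2\,\bar\psi_f\gamma^I\nabla_I\psi_f+{\rm h.c.}\Big)-U(S)-\xi\kappa\,V^IV_I,\qquad \xi<0 .
\end{equation}
Here $S=\sum_f\bar\psi_f\psi_f$, $V^I=\sum_f\bar\psi_f\gamma^I\psi_f$, and $\nabla$ is torsion-free. The potential has $U(0)=0$ and
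\begin{equation}\label{U}
U_S\equiv\frac{dU}{dS}=m\Big[1+b\Big(\frac S{n_*}\Big)^{\epsilon}\Big],\qquad
n_*=\frac m{|\xi|\kappa},\qquad 0<b\ll1,\quad 0<\epsilon\ll1 .
\end{equation}
For one flavor, a Fierz identity makes the vector and axial interactions equivalent, and $b=0$ returns the model of Ref.~\cite{ABMM}. Our $\xi$ is normalized to reproduce their Friedmann equation.

The field equations are
\begin{align}
i\gamma^I\nabla_I\psi_f&=(U_S+2\xi\kappa V_I\gamma^I)\psi_f,\label{Dirac}\\
T_{IJ}&=-\,{\rm Im}\sum_f\bar\psi_f\gamma_{(I}\nabla_{J)}\psi_f-\eta_{IJ}\,(SU_S-U+\xi\kappa V^KV_K).\label{T}
\end{align}
The spin connection enters Eq.~\eqref{T} only multiplied by the total axial current $J_5^I$.

As in Refs.~\cite{AP,MZK,FLQ} and in the background of Ref.~\cite{ABMM}, the spinors are commuting mean fields that describe a condensate. We quantize only the gravitons and the sound mode. The latter is a bosonic fluctuation of the charge density and of its conjugate phase. The other spinor modes are taken to be unexcited in the far past, and their classical evolution is retained.

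\section{Non-singular bounce}

\noindent
Let $w_1,w_2$ be the spin-up and spin-down two-spinors. In the Dirac basis we take
\begin{equation}\label{singlet}
\psi_f=\sqrt{\frac n2}\;e^{i\theta}\begin{pmatrix}w_f\\0\end{pmatrix},
\end{equation}
so that $S=V^0=n$, $V^i=0$ and $J_5^I=0$. On a flat FLRW metric, Eqs.~\eqref{Dirac} and \eqref{T} give a perfect fluid with
\begin{equation}
n=\frac{n_0}{a^3},\qquad \dot\theta=-\mu,\qquad \rho=U(n)+\xi\kappa n^2,\qquad p=n\mu-\rho,\qquad \mu\equiv\frac{d\rho}{dn}.
\end{equation}
We also write $M=U_S(n)$, $\nu=n\,d\mu/dn$ and $c^2=\nu/\mu$. Then
\begin{equation}\label{bg}
3H^2=\kappa\rho,\qquad \dot H=-\tfrac12\kappa n\mu,\qquad \dot\mu=-3H\nu .
\end{equation}

The variable $y=|\xi|\kappa n^2/U$ increases with $n$, because
\begin{equation}
\frac{d\ln y}{d\ln n}=1-w,\qquad w\equiv\frac{nM}{U}-1=O(\epsilon b).
\end{equation}
Since $\rho=|\xi|\kappa n^2(1-y)/y$, the contraction stops at $y=1$. There $\mu=(w-1)U/n<0$, so $\dot H>0$ and the universe bounces. For $b\to0$ one recovers the solution of Ref.~\cite{ABMM},
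\begin{equation}
n=\frac{n_*}{1+t^2/\tau^2},\qquad \tau=\frac{2}{m}\sqrt{\frac{|\xi|}3}.
\end{equation}
The largest Hubble rate is $H_b=m/\sqrt{12|\xi|}$, and $\mu$ vanishes at $t=\pm\tau$. We denote the minimal scale factor by $a_b$.

The perturbations will depend on the bounce through one integral. Using $\dot n=-3Hn$,
\begin{equation}\label{I}
I\equiv\int_{-\infty}^{\infty}\!n\,dt
=\frac{2}{\kappa\sqrt{3|\xi|}}\int_0^1\frac{dy}{(1-w)\sqrt{y(1-y)}}
=\frac{2\pi}{\kappa\sqrt{3|\xi|}}\,\big[1+O(\epsilon b)\big].
\end{equation}

We also need the homogeneous anisotropic solutions, $ds^2=dt^2-\gamma_{ij}dx^idx^j$. In a parallel-propagated frame the shear drops out of Eq.~\eqref{Dirac}, so the singlet \eqref{singlet} remains a solution. Its stress remains isotropic because $J_5^I=0$; this would fail for a single polarized spinor \cite{Hen}. The shear tensor is therefore $n\,s^i{}_j$, with $s$ constant and traceless, and
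\begin{equation}\label{BI}
\gamma=\Big(\frac{n_0}{n}\Big)^{2/3}\,\bar\gamma\,\exp\Big(2s\int_{-\infty}^t n\,dt'\Big),\qquad
3H^2=\kappa\rho+\tfrac12n^2\,{\rm tr}\,s^2 ,
\end{equation}
where $\bar\gamma$ is constant. In the Friedmann equation the shear only shifts $\xi$ by ${\rm tr}\,s^2/2\kappa^2$.

\section{Cosmological curvature perturbations}

\noindent
We first explain why a new mechanism is needed. In Refs.~\cite{ABMM,ACM} the rescaled spinor fluctuation obeys a Dirac equation with a real, time-dependent mass. Its Hamiltonian is Hermitian, so the norm of each mode function $\tilde v_k$ is constant, and the anticommutation relations fix it to one. The spectrum used there is $k^3\,\bar{\tilde v}_k\tilde v_k$ times a function of time. Since $|\bar{\tilde v}_k\tilde v_k|\le\tilde v_k^\dagger\tilde v_k=1$, this spectrum is $O(k^3)$ for every $\xi$. The growing Bessel solutions of those papers arise from dropping terms in the second-order form of the equation, and they violate the conservation of the norm. We therefore turn to the collective mode, coupled to gravity.

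The background \eqref{singlet} is invariant under parity and under rotations combined with $SU(2)$ flavor transformations. Linear perturbations thus split into scalar, pseudoscalar, vector and tensor sectors. The spinors carry helicities $0$ and $\pm1$ only.

\medskip\noindent{\it Scalar sector.}
Take the wavevector along $z$ and use synchronous gauge:
\begin{equation}
ds^2=dt^2-a_\perp^2(dx^2+dy^2)-a_\parallel^2dz^2,\qquad
\psi_f=\frac12\begin{pmatrix}(\psi_++\psi_-)\,w_f\\(\psi_+-\psi_-)\,\sigma_3w_f\end{pmatrix},
\end{equation}
with $a_\perp=ae^\zeta$ and $a_\parallel=ae^\alpha$. The axial current still vanishes, and Eq.~\eqref{Dirac} becomes
\begin{equation}\label{D2}
i\Big[\partial_t+\tfrac12\partial_t\ln(a_\parallel a_\perp^2)\pm a_\parallel^{-1}(\partial_z+\partial_z\ln a_\perp)\Big]\psi_\pm
=U_S\,\psi_\mp+2\xi\kappa\,(V^0\mp V^3)\,\psi_\pm .
\end{equation}
We write
\begin{equation}
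\psi_\pm=\sqrt{\tfrac12n(1+\delta)}\;e^{\pm v/2}\,e^{i(\theta+\vartheta\pm\beta/2)},
\end{equation}
so that $V^0\mp V^3=n(1+\delta)e^{\mp v}$ and $S=n(1+\delta)\cos\beta$. A prime will denote $a^{-1}\partial_z$, so $\partial_t(f')=(\dot f)'-Hf'$.

Divide Eq.~\eqref{D2} by $\psi_\pm$ and linearize. The real and imaginary parts give
\begin{align}
\dot\vartheta+\tfrac12\beta'&=-\nu\delta, &
\tfrac12\dot\beta+\vartheta'&=\mu v,\label{e1}\\
\dot\delta+v'&=-\dot\alpha-2\dot\zeta, &
\dot v+(\delta+2\zeta)'&=-2M\beta .\label{e2}
\end{align}
Using Eq.~\eqref{e1} in Eq.~\eqref{T}, the stress perturbations are
\begin{equation}
\delta T_{00}=n\varrho,\qquad T^{03}=n\vartheta',\qquad \delta T_{11}=n\nu\delta,\qquad \delta T_{33}=n(\nu\delta+\tfrac12\beta'),
\end{equation}
where $\varrho\equiv\mu\delta+\beta'/2$. The $00$, $03$ and $11$ Einstein equations read
\begin{align}
2H(\dot\alpha+2\dot\zeta)-2\zeta''&=\kappa n\varrho,\label{E00}\\
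\dot\zeta&=\tfrac12\kappa n\vartheta,\label{E03}\\
\ddot\alpha+\ddot\zeta+3H(\dot\alpha+\dot\zeta)-\zeta''&=-\kappa n\nu\delta .\label{E11}
\end{align}
The $33$ equation follows from Eqs.~\eqref{e1} and \eqref{E03}. We eliminate $\zeta''$ from Eq.~\eqref{E11} with Eq.~\eqref{E00}, and use $\ddot\zeta+3H\dot\zeta=\kappa n\dot\vartheta/2$. All spatial derivatives then cancel:
\begin{equation}\label{alpha}
\ddot\alpha+2H\dot\alpha=\kappa Hn\vartheta-\tfrac12\kappa n(\mu+\nu)\,\delta .
\end{equation}

Equations \eqref{e1}, \eqref{e2}, \eqref{E03} and \eqref{alpha} form a closed system for $u=(2\vartheta,\beta,\delta+2\zeta,v,\zeta,\dot\alpha/m)$. In Fourier space it has the form
\begin{equation}\label{sym}
\dot u=-\frac{ik}{a}\,Ju+B(t)\,u .
\end{equation}
The constant symmetric matrix $J$ exchanges the first two entries, exchanges the next two, and annihilates the last two. The matrix $B$ is independent of $k$ and smooth for all $t$, since neither $H$ nor $\mu$ appears in a denominator. The first term conserves the norm, so
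\begin{equation}\label{bound}
\|u(t_2)\|\le\|u(t_1)\|\,\exp\int_{t_1}^{t_2}\|B\|\,dt\qquad\text{for every }k .
\end{equation}
For $|\xi|\sim1$ we have $\|B\|=O(m)$, and the bounce lasts a time $O(1/m)$. A perfect fluid with the same $\rho(n)$ would behave very differently. Its $c^2$ turns negative and diverges at $\mu=0$, so its growth rate is unbounded in $k$. The spinor angle $\beta$ removes both problems.

\medskip\noindent{\it Other sectors.}
Pseudoscalar perturbations change neither $S$, $V^I$ nor the metric, so they conserve the $L^2$ norm of $a^{3/2}\delta\psi$.

A vector perturbation replaces $dx$ by $dx+F(t,z)\,dz$ in the tetrad. It adds the terms $-2\xi\kappa V^1\gamma^0\gamma^1$ and $\pm\dot F\,\Sigma^2/4$ to the Dirac Hamiltonian, where $\Sigma^i$ are the spin matrices. The momentum density is one quarter of the curl of $\vec J_5$, so the momentum constraint gives $|\dot F|=\kappa|J_5^2|/2$. The components $V^1$ and $J_5^2$ are both bounded by $2\sqrt n\,|\delta\psi|$. Hence the $L^2$ norm of $a^{3/2}\delta\psi$ grows by at most $\exp[(4|\xi|+\frac14)\kappa I]$ over the whole history.

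Tensor modes have no spinor partner and obey $\ddot h+3H\dot h+k^2h/a^2=0$. Thus no sector has an ultraviolet instability.

\medskip\noindent{\it Gauge-invariant variables.}
A residual time shift $T(z)$ changes $(\delta,\vartheta,\zeta,v,\beta)$ by $(-3HT,-\mu T,HT,-T',0)$. Where $H\mu\neq0$, we may therefore use the invariants $\beta$ and
\begin{equation}
\R=\zeta+\frac{H\vartheta}{\mu},\qquad Q=\vartheta-\frac{\varrho}{3H}.
\end{equation}
Here $\R$ is the comoving curvature perturbation, and $Q$ is the phase of the condensate on slices of uniform energy density. Equations \eqref{bg}, \eqref{e1}, \eqref{e2} and \eqref{E03} imply
\begin{equation}
\dot\varrho=-3H\nu\delta-\tfrac12H\beta'-\mu(\dot\alpha+2\dot\zeta)-\vartheta'',\qquad
\dot\R=H\,\partial_t\frac{\vartheta}{\mu},\qquad
\frac{\dot\beta}{2\mu}=v-\frac{\vartheta'}{\mu}.
\end{equation}
We use Eq.~\eqref{E00} in the first relation and Eq.~\eqref{e1} in the second, and differentiate the third. The result is
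\begin{align}
\dot Q&=\frac{\mu}{3H^2}\R''-\frac13\beta',\label{Q}\\
\dot\R&=\frac{3c^2H^2}{\mu}Q-\frac{(1-c^2)H}{2\mu}\beta',\label{R}\\
\partial_t\frac{\dot\beta}{2\mu}+2M\beta-\frac{2-c^2}{2\mu}\beta''&=\frac{3(1-c^2)H}{\mu}Q'-2\R' .\label{b}
\end{align}
These equations follow from the action
\begin{equation}\label{S2}
\mathcal S_2=n_0\!\int\! dt\,d^3x\Big[3Q\dot\R-\frac{9c^2H^2}{2\mu}Q^2-\frac{\mu\R'^2}{2H^2}
+\Big(\frac{3(1-c^2)H}{2\mu}Q-\R\Big)\beta'
-\frac{\dot\beta^2}{8\mu}+\frac M2\beta^2+\frac{2-c^2}{8\mu}\beta'^2\Big].
\end{equation}
Its normalization is fixed by the Dirac kinetic term $-n_0(\delta\,\dot\vartheta+v\dot\beta/2)$ on flat slices. On those slices $\vartheta=\mu\R/H$, $\delta=3\R-3HQ/\mu-\beta'/2\mu$ and $v=\dot\beta/2\mu+\R'/H$, and both actions give the same symplectic form.

Equation \eqref{S2} is the Mukhanov--Sasaki action of the model. For $\beta=0$, eliminating $Q$ gives the standard action of Ref.~\cite{GM}. The field $\beta$ is the negative-frequency branch of the Dirac equation, separated from the sound mode by a gap $2m$. It carries negative energy, as always for commuting spinors, and we do not quantize it.

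\medskip\noindent{\it Vacuum fluctuations.}
Early in the contraction, $|H|$ and $q=k/a$ are much smaller than $m$. At leading order in $b$ we have $\mu=M=m$ and $a\propto\eta^2$, with $\eta$ the conformal time. Equation \eqref{b} is then a fast oscillator with a slow source, and its unexcited solution is $\beta\simeq(3HQ'/m-2\R')/2m$. Substitution gives
\begin{equation}\label{slow}
\dot Q=-\frac{mq^2}{3H^2}\Big(1+\frac{H^2}{m^2}\Big)\R+\frac{q^2H}{2m^2}Q,\qquad
\dot\R=\frac{3H^2}{m}\Big(c^2+\frac{q^2}{4m^2}\Big)Q-\frac{q^2H}{2m^2}\R .
\end{equation}
The last terms only rescale $Q$ and $\R$ by $e^{\mp q^2/4m^2}$. The mode is a sound wave with squared speed
\begin{equation}
c_s^2+\frac{6\xi H^2}{m^2}+\frac{q^2}{4m^2},\qquad c_s^2\equiv\epsilon b\Big(\frac n{n_*}\Big)^\epsilon\propto|\eta|^{-6\epsilon}.
\end{equation}
If $b=0$, its frequency is negligible compared with $|H|$ in the far past, and it has no adiabatic vacuum. This is why the running mass is needed.

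For $b>0$ the mode starts inside the sound horizon. Define $x=c_sk|\eta|/(1-3\epsilon)$, and let $c_k$ and $H_k$ be the values of $c_s$ and $|H|$ at $x=1$. Then
\begin{equation}\label{ck}
H_k\propto k^{3/(1-3\epsilon)},\qquad c_k\propto k^{3\epsilon/(1-3\epsilon)} .
\end{equation}
At $x=1$, the corrections to a sound wave of speed $c_s$ have relative size at most of order $(1+|\xi|)H_k^2/(m^2c_k^4)$. They are smaller at earlier times and vanish as $k\to0$. We drop them, eliminate $\R$ from Eq.~\eqref{S2} and use $3a^3H^2=\kappa mn_0$. This gives
\begin{equation}
\mathcal S_2=\frac12\int\! d\eta\,\frac{d^3k}{(2\pi)^3}\,\frac{3\kappa n_0^2}{k^2a^2}\Big(|\partial_\eta Q|^2-c_s^2k^2|Q|^2\Big).
\end{equation}
The mode equation is $\partial_x^2Q+(1-2\lambda)x^{-1}\partial_xQ+Q=0$, with $\lambda=5/(2-6\epsilon)$. Its normalized positive-frequency solution is
\begin{equation}\label{Hankel}
Q_k=\frac a{n_0}\sqrt{\frac{k}{6\kappa c_s}}\,\sqrt{\frac{\pi x}2}\,H^{(1)}_\lambda(x)\;\propto\;x^\lambda H_\lambda^{(1)}(x).
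\end{equation}
For $x\to0$ we have $|H^{(1)}_\lambda|\to\Gamma(\lambda)(2/x)^\lambda/\pi$, so $Q_k$ freezes. We evaluate its constant prefactor at $x=1$, where $k=(1-3\epsilon)aH_k/2c_k$, and find
\begin{equation}\label{PQ}
\Pw_Q=\frac{k^3|Q_k|^2}{2\pi^2}=C_\epsilon\,\frac{\kappa m^2}{192\pi^2c_k^5},\qquad
C_\epsilon=\frac{(1-3\epsilon)^4\,2^{2\lambda-1}\,\Gamma(\lambda)^2}{9\pi},\qquad C_0=1 .
\end{equation}
After exit, Eq.~\eqref{slow} gives $|\dot Q/HQ|\lesssim(|c^2|+q^2/m^2)\,q^2/H^2$. At any fixed time this is $O(k^2)$, so $Q$ stays frozen even when the neglected terms overtake $c_s^2$.

As a check, for $\epsilon\to0$ Eq.~\eqref{R} gives $\R=2c_s^2|H|Q/m$ during the dust era. Hence $\Pw_\R=\kappa H^2/(48\pi^2c_s)$, which agrees with Ref.~\cite{Li}.

\medskip\noindent{\it Passage through the bounce.}
Fix a time $t_1$ in the dust era and let $k\to0$ at fixed $Q$. Every coupling to $\beta$ carries a spatial derivative, so $\beta\to0$ and Eqs.~\eqref{Q} and \eqref{R} reduce to
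\begin{equation}
\dot Q=0,\qquad \partial_t\Big(\R-\frac{HQ}\mu\Big)=\tfrac12\kappa nQ .
\end{equation}
By Eq.~\eqref{Hankel}, the integration constant in $\R$ is $O(c_k^2H_kQ/m)$, which vanishes in this limit. Choose the residual gauge so that $\delta(t_1)=0$. The data at $t_1$ then tend to those of
\begin{equation}\label{k0}
\vartheta=Q,\qquad\delta=v=\beta=0,\qquad \dot\alpha=-2\dot\zeta,\qquad\zeta=\frac{\kappa Q}2\int_{-\infty}^tn\,dt' .
\end{equation}
Substitution shows that this solves Eqs.~\eqref{e1}--\eqref{alpha} at $k=0$ for \emph{all} $t$, including the times where $H=0$ or $\mu=0$. The system \eqref{sym} is a regular ordinary differential equation that depends continuously on $k$. The true solution therefore converges to Eq.~\eqref{k0} on any finite interval containing the bounce. No matching condition is needed.

In the expanding phase $HQ/\mu$ decays. Both $\zeta$ and $\R$ approach the constant
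\begin{equation}\label{main}
\zeta=\frac{\kappa I}{2}\,Q=\frac{\pi}{\sqrt{3|\xi|}}\,Q .
\end{equation}
We assume that the condensate then decays into radiation by a local process, which preserves $\zeta$ on large scales. Equations \eqref{ck}, \eqref{PQ} and \eqref{main} give
\begin{equation}\label{Pz}
\boxed{\;\Pw_\zeta=C_\epsilon\,\frac{\kappa m^2}{576\,|\xi|\,c_k^5},\qquad n_s-1=-\frac{15\epsilon}{1-3\epsilon}\;}
\end{equation}
up to relative corrections $O(b)$ and terms that vanish as $k\to0$.

The final $\zeta$ exceeds the value of $\R$ at the end of the dust era by a factor of order $c_s^{-2}$. The reason is that the growing mode is a volume-preserving shear. Only a fraction $O(c_s^2)$ of it appears in $\R$ during the dust era, whereas all of it is frozen into the geometry after the bounce.

\section{Consistency with observations}

\noindent
{\it Tensor modes.}
Outside the Hubble radius in the dust era, the vacuum tensor spectrum is $\Pw_T=\kappa H^2/2\pi^2$ \cite{Li}. The growing solution of the wave equation is $h\propto\int_{-\infty}^tn\,dt'$. This integral equals $2|H|/\kappa m$ in the dust era and tends to $I$ after the bounce. Therefore
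\begin{equation}\label{r}
\Pw_T=\frac{\kappa}{2\pi^2}\Big(\frac{\kappa mI}2\Big)^2=\frac{\kappa m^2}{6|\xi|},\qquad
\boxed{\;r=\frac{96\,c_k^5}{C_\epsilon}\;}
\end{equation}

\medskip\noindent{\it Bispectrum.}
We work at tree level and at leading order in the gradient expansion \cite{SB}. Outside the Hubble radius, each point evolves as the solution \eqref{BI}, with its own $\bar\gamma(\vec x)$, $s(\vec x)$ and phase $Q(\vec x)$. We choose the slicing so that the local dust solutions have a common origin of time.

The curl of $\vec J_5$ is of second order in gradients, so the momentum constraint is
\begin{equation}
D_j(n\,s^j{}_i)-2\partial_iH=-\kappa n\,\partial_i\theta .
\end{equation}
We evaluate it early in the super-Hubble era. There the terms nonlinear in $s$ are suppressed by powers of $1/|t|$, which leaves $\bar D_js^j{}_i=-\kappa\,\partial_iQ$.

Before Hubble exit, the amplitude that controls nonlinearities is the comoving density contrast $3|H|Q/m$. The dust era has no time scale other than those set by the wavenumbers. Its nonlinear corrections to $Q$ and $\bar\gamma$ are thus smaller than the terms we keep by the ratio of the Hubble rate at exit to $H_b$. This ratio is of order $(k/a_bH_b)^3$, and fixed powers of $c_s$ do not affect the limit $k\to0$.

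We may therefore take $\bar\gamma_{ij}=\delta_{ij}$ and treat $Q$ as Gaussian. The transverse traceless part of $s$ is the tensor mode, which does not contribute to the scalar bispectrum at tree level. The rest is fixed by the constraint:
\begin{equation}
s_{ij}=-\frac{3\kappa}2\Big(\partial_i\partial_j\nabla^{-2}-\frac13\delta_{ij}\Big)Q .
\end{equation}

Let $g=\kappa IQ/2$ be the linear curvature perturbation, and set $\phi=\nabla^{-2}g$ and $\phi_{ij}=\partial_i\partial_j\phi$. By Eq.~\eqref{BI}, the metric on uniform-density slices after the bounce is
\begin{equation}\label{expY}
\gamma=a^2e^{Y},\qquad Y_{ij}=2Is_{ij}=2g\,\delta_{ij}-6\phi_{ij}.
\end{equation}
The shift of $\xi$ by ${\rm tr}\,s^2/2\kappa^2$ changes $Y$ only at third order. Neither $c_s$ nor $\xi$ appears in the relation between $\gamma$ and $g$.

To read off $\zeta$, we change coordinates to $\tilde x=x+d$, in which the metric is $a^2e^{2\zeta}(e^h)_{ij}$ with $h$ transverse and traceless. At first order $\zeta=g$ and $d=-3\nabla\phi$. At second order we equate $Y^2/2=2g^2\delta_{ij}-12g\phi_{ij}+18\phi_{ik}\phi_{kj}$ with the transformed metric, and obtain
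\begin{equation}
9\,\phi_{ik}\phi_{kj}=\big(2\zeta^{(2)}-6\nabla\phi\cdot\nabla g\big)\delta_{ij}+2\partial_{(i}d^{(2)}_{j)}+h_{ij}.
\end{equation}
Contraction with $\delta_{ij}-\partial_i\partial_j\nabla^{-2}$ removes the last two terms, so
\begin{equation}\label{z2}
\zeta=g+3\nabla\phi\cdot\nabla g+\frac94\big(\delta_{ij}-\partial_i\partial_j\nabla^{-2}\big)\phi_{ik}\phi_{kj}.
\end{equation}
Write $P(k)=2\pi^2\Pw_\zeta/k^3$ and $\chi=\hat k_1\cdot\hat k_2$. The bispectrum is
\begin{equation}\label{B}
B_\zeta=2K(\vec k_1,\vec k_2)P(k_1)P(k_2)+2\ {\rm perms.},\qquad
K=\frac32\chi\Big(\frac{k_1}{k_2}+\frac{k_2}{k_1}\Big)-\frac94\,\chi(1-\chi^2)\frac{k_1k_2}{|\vec k_1+\vec k_2|^2}.
\end{equation}

We define $\fnl$ by $B_\zeta=\frac65\fnl[P(k_1)P(k_2)+2\ {\rm perms.}]$. For equilateral triangles $\chi=-1/2$ and $K=-21/32$. For folded triangles, with sides in the ratio $1:1:2$, the three kernels are $3$, $-15/4$ and $-15/4$. Hence
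\begin{equation}
\fnl^{\rm equil}=-\frac{35}{32},\qquad \fnl^{\rm folded}=\frac{11}4,
\end{equation}
where the folded value is quoted for $n_s=1$.

In the squeezed limit, put $\vec k_{2,3}=\pm\vec k-\vec k_1/2$ with $k_1\ll k$. The poles in $k_1$ cancel between two permutations, leaving
\begin{equation}
B_\zeta\to3P(k_1)P(k)\big[(4-n_s)\cos^2\varphi-1\big],
\end{equation}
where $\varphi$ is the angle between $\vec k_1$ and $\vec k$. In terms of the Legendre polynomial $L_2$,
\begin{equation}\label{sq}
\fnl^{\rm squeezed}=\frac5{12}(1-n_s)+\frac56(4-n_s)\,L_2(\cos\varphi).
\end{equation}
The monopole equals the value given by the single-field consistency relation \cite{Mal}. The quadrupole resembles that of solid inflation \cite{ENW}, but here its amplitude is fixed. Since $\fnl$ is continuous in the shape and has a finite squeezed limit, it is bounded over all triangles, independently of $c_s$ and $\xi$.

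This does not contradict the calculation of Ref.~\cite{Li}. There $\R$ is evaluated in the dust era and assumed to stay constant afterwards. Both its linear and its quadratic part carry a factor $c_s^2$ relative to the shear, which gives $\fnl\sim c_s^{-2}$. Equation \eqref{expY} contains no such factor.

\medskip\noindent{\it Comparison with data.}
The measured tilt $n_s=0.9649\pm0.0042$ \cite{PlanckX} fixes
\begin{equation}
\epsilon=(2.3\pm0.3)\times10^{-3},\qquad C_\epsilon\simeq1.02 .
\end{equation}
Since $c_k^2<\epsilon b$, any $b\le0.1$ gives $r\lesssim10^{-7}$, far below the bound $r<0.036$ \cite{BK}. Tensor modes induced at second order add a contribution proportional to $\Pw_\zeta$, which is also unobservably small.

The amplitude $\Pw_\zeta=2.1\times10^{-9}$ fixes the mass. For example, $c_k=10^{-2}$ gives
\begin{equation}
m\simeq3\times10^{10}\sqrt{|\xi|}\ {\rm GeV},\qquad \sqrt\kappa\,H_b\simeq3\times10^{-9},\qquad r\simeq10^{-8}.
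\end{equation}
The curvature at the bounce is far below the Planck scale. If the condensate decays promptly, CMB scales have $k/a_bH_b\sim10^{-22}$, so the long-wavelength limit is extremely accurate.

Planck finds $\fnl^{\rm local}=-0.9\pm5.1$ and $\fnl^{\rm equil}=-26\pm47$ \cite{PlanckIX}. In the parametrization of Ref.~\cite{SKPB}, Eq.~\eqref{sq} corresponds to a quadrupole $c_2=4-n_s\simeq3$, against the measured $3.8\pm27.8$ \cite{Planck13}. We have not fitted the full shape \eqref{B}, but its amplitude lies well within these errors.

\section{Summary and conclusion}

\noindent
A fermion condensate can drive a non-singular bounce and also generate viable perturbations, through its collective phase. We derived the exact linear Einstein--Dirac system for a spin-singlet pair and its Mukhanov--Sasaki action, and bounded the growth of all modes uniformly in the wavenumber. The bounce turns the phase into curvature according to Eq.~\eqref{main}. The spectra \eqref{Pz} and \eqref{r} hold at leading order in $b$ and in the long-wavelength limit, and the bispectrum \eqref{B} holds in that limit at tree level. A detection of primordial tensor modes, or of a local $\fnl$ of order one, would exclude the model.

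Some questions remain open. We used the classical-spinor description of the earlier literature and did not derive the condensate from anticommuting fields. The running mass \eqref{U} is an assumption, and $\epsilon$ is fitted to the tilt. Our stability bounds are linear. Finally, as in other dust-like contractions, any classical shear must be small initially, since Eq.~\eqref{BI} gives a bounce only for ${\rm tr}\,s^2<2\kappa^2|\xi|$.

\end{document}
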